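\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{remark}[thm]{Remark}

\title{The Steklov spectrum of triangles: a short proof of spectral determination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dryden, Gordon, Moreno, Rowlett and Villegas-Blas proved that the Steklov spectrum distinguishes almost every triangle from all other triangles, and that it determines every triangle up to finitely many possibilities. We give a shorter proof of their full theorem, based on explicit formulas for the angles in terms of the characteristic polynomial. The same formulas yield their results on isosceles, non-obtuse and right triangles with far fewer cases.
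\end{abstract}

\maketitle

\section{Introduction}

Triangles are a natural first test for an inverse spectral problem in the plane. For the Dirichlet Laplacian, Durso \cite{Durso} showed that isospectral triangles are congruent. Grieser and Maronna \cite{GM} later found a more elementary proof, in which a half-angle identity turns the problem into one about angles alone.

This article concerns the corresponding question for the Steklov problem
\[
\Delta u=0 \ \text{ in }\Omega,\qquad \frac{\partial u}{\partial n}=\sigma u\ \text{ on }\partial\Omega,
\]
where $\Omega$ is a bounded Lipschitz plane domain and $n$ is the outward normal. The eigenvalues $\sigma$, listed with multiplicity, form the Steklov spectrum; see \cite{GP} for a survey. Hu, Shi and Tang \cite{HST} have recently constructed non-congruent convex plane domains with equal Steklov spectra, so uniqueness can hold only for restricted classes of domains.

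For a polygon $\Omega$ with angles in $(0,\pi)$, Levitin, Parnovski, Polterovich and Sher \cite{LPPS} approximated the large eigenvalues by the roots of an explicit trigonometric polynomial $P_\Omega$, the \emph{characteristic polynomial}. (Sharper remainder estimates appear in \cite{GMW}.) Together with Krymski, they proved in \cite{KLPPS} that the spectrum determines $P_\Omega$. Dryden, Gordon, Moreno, Rowlett and Villegas-Blas applied this invariant to convex polygons in \cite{I,II}. The leading result of the second paper, \cite[Theorem 3.2]{II}, describes how far $P_T$ determines a triangle $T$. The answer depends on how many angles of $T$ are \emph{odd}, that is, belong to $\{\frac\pi3,\frac\pi5,\frac\pi7,\dots\}$.

\subsection{Overview of the results}
We reprove that theorem in full, along with the other determination results for triangles in \cite[\S3]{II}. The separate results of \cite{II} on quadrilaterals, regular polygons and smooth domains are not treated here.

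\subsubsection{Arbitrary triangles}
The substance of the theorem (Theorem~\ref{thm:main} below) lies in the triangles with an odd angle. For such a triangle of perimeter one, $P_T(t)=\cos t+A\cos(\lambda t)+B$, and the other two angles $\beta\le\gamma$ satisfy
\[
\frac{\pi^2}{\gamma}=2\pi\pm\arccos(|A|-|B|)\pm\arccos(|A|+|B|),
\qquad
\tan\frac\beta2\,\tan\frac\gamma2=\lambda
\]
for some choice of the two signs. The theorem is read off from these formulas. The proof in \cite{II} is also elementary, but several of its ingredients become unnecessary.
\begin{itemize}
\item The second formula replaces the argument in which a vertex moves along an ellipse. It also proves at once that a single angle fixes the triangle, a fact that \cite{II} takes from the geometry of the ellipse.
\item The first formula replaces the interval-by-interval inversion of $|\cos(\pi^2/2\theta)|$ in \cite[Lemma 2.11]{II}. Its derivation also counts the odd angles in one step.
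\item Scalene and isosceles triangles need not be treated separately.
\end{itemize}

\subsubsection{Special classes of triangles}
The saving is larger for the remaining results.
\begin{itemize}
\item Non-obtuse triangles are mutually distinguishable. The proof of \cite[Theorem 3.5]{II} tracks signs, quadrants and parities through several cases. We need a single inequality. (See Theorem~\ref{thm:nonobtuse}.)
\item As a consequence, at most three triangles with exactly one odd angle share a characteristic polynomial. The bound stated in \cite{II} is four. (See Corollary~\ref{cor:three}.)
\item The results on isosceles, acute and right triangles also follow. (See Theorem~\ref{thm:iso} and Proposition~\ref{prop:all}.)
\end{itemize}

We assume no result of \cite{I,II}, but we borrow ideas from \cite{II}. Reading side lengths from frequencies goes back to \cite{KLPPS}, and the absence of cancellation for triangles is observed in \cite{II}. The invariant $D$ below is equivalent to the one in \cite[Remark 3.1]{II}, where the addition formulas are suggested as a way to obtain it. The monotonicity that we deduce from \eqref{eq:param} is the content of \cite[Lemma 3.7]{II}. The tangent identity is classical, and our use of it is in the spirit of \cite{GM}.

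\subsection{Plan of the paper}
Section~\ref{s:prelim} fixes notation and states the one spectral result that we use. The main theorem is proved in Section~\ref{s:tri}, and Section~\ref{s:special} treats the special classes.

\section{Preliminaries}\label{s:prelim}

Congruent triangles are identified throughout. We denote the angles of a triangle $T$ by $\alpha,\beta,\gamma$, the lengths of the opposite sides by $\ell_\alpha,\ell_\beta,\ell_\gamma$, and the perimeter by $L$.

\begin{defn}[\cite{LPPS,KLPPS}]
Put $c(\theta)=\cos\frac{\pi^2}{2\theta}$ and $s(\theta)=\sin\frac{\pi^2}{2\theta}$. The \emph{characteristic polynomial} of $T$ is
\begin{equation}\label{eq:P}
\begin{split}
P_T(t)=\cos(Lt)&+c(\beta)c(\gamma)\cos\big((L-2\ell_\alpha)t\big)+c(\alpha)c(\gamma)\cos\big((L-2\ell_\beta)t\big)\\
&+c(\alpha)c(\beta)\cos\big((L-2\ell_\gamma)t\big)-s(\alpha)s(\beta)s(\gamma).
\end{split}
\end{equation}
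\end{defn}

\begin{thm}[{\cite[Theorem 1.16]{KLPPS}}, for triangles]\label{thm:inv}
Triangles with the same Steklov spectrum have the same characteristic polynomial.
\end{thm}

As in \cite{II}, this result serves only to turn statements about $P_T$ into statements about the spectrum.

\begin{conv}
Cosines with distinct non-negative frequencies are linearly independent. Hence $P_T$ determines the frequencies and coefficients that remain in \eqref{eq:P} after like terms are collected. By the triangle inequality, the three middle terms have frequencies in $(0,L)$, so $L$ is the largest frequency. After rescaling we may therefore take $L=1$, and a triangle is then determined by its angles. A frequency in $(0,1)$ that remains with a non-zero coefficient is called an \emph{inner frequency}.
\end{conv}

Let $\|z\|\in[0,1]$ denote the distance from $z\in\mathbb R$ to the nearest \emph{even} integer. An angle $\theta\in(0,\pi)$ is odd exactly when $\|\pi/\theta\|=1$, and
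\begin{equation}\label{eq:cs}
|c(\theta)|=\cos\left(\tfrac\pi2\|\pi/\theta\|\right),\qquad
|s(\theta)|=\sin\left(\tfrac\pi2\|\pi/\theta\|\right).
\end{equation}
In particular, $c(\theta)=0$ if and only if $\theta$ is odd.

Finally, for $L=1$ the half-angle formula of elementary geometry reads
$\tan^2\frac\beta2=(1-2\ell_\alpha)(1-2\ell_\gamma)/(1-2\ell_\beta)$.
Multiplying it by the corresponding formula for $\gamma$ and taking square roots gives
\begin{equation}\label{eq:tan}
\tan\frac\beta2\,\tan\frac\gamma2=1-2\ell_\alpha .
\end{equation}

\section{Triangles}\label{s:tri}

\begin{thm}[{\cite[Theorem 3.2]{II}}]\label{thm:main}
Let $T$ be a triangle, and let $\mathcal C$ be the set of all triangles with characteristic polynomial $P_T$.
\begin{enumerate}
\item[(a)] All members of $\mathcal C$ have the same number $k$ of odd angles.
\item[(b)] If $k=0$, then $\mathcal C=\{T\}$.
\item[(c)] If $k=1$, then $\mathcal C$ has at most four members, and no two of them have an angle in common.
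\item[(d)] If $k=2$, then $\mathcal C$ is finite, and its members all have the same non-odd angle.
\item[(e)] If $k=3$, then $T$ is equilateral and $\mathcal C=\{T\}$.
\end{enumerate}
Consequently, every set of mutually Steklov isospectral triangles is finite, and almost every triangle is determined among all triangles by its Steklov spectrum.
\end{thm}

Part (b) covers the admissible triangles of \cite{KLPPS,II}, which by definition have no odd angle.

\begin{proof}
Equal sides contribute identical terms to \eqref{eq:P}, so no cancellation occurs. A triangle with no odd angle is not equilateral, and thus has at least two inner frequencies. A triangle with an odd angle has at most one. Two inner frequencies give two side lengths, and the perimeter gives the third. This proves (b), as well as (a) when $T$ has no odd angle.

Now let $\alpha$ be odd, and label the other angles so that $\beta\le\gamma$. Put $x=\pi/\gamma$, $y=\pi/\beta$ and $\lambda=1-2\ell_\alpha$. Then
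\[
P_T(t)=\cos t+A\cos(\lambda t)+B,\qquad A=c(\beta)c(\gamma),\quad |B|=|s(\beta)s(\gamma)|.
\]
By \eqref{eq:cs}, $|A|\mp|B|=\cos\big(\frac\pi2(\|x\|\pm\|y\|)\big)$. Hence $P_T$ determines the unordered pair
\begin{equation}\label{eq:D}
D:=\big\{\|x\|,\|y\|\big\}
=\Big\{\tfrac1\pi\big(\arccos(|A|-|B|)\pm\arccos(|A|+|B|)\big)\Big\}.
\end{equation}
Since $\alpha\le\frac\pi3$, we have $\gamma\ge\frac\pi3$. Thus $\gamma$ is the largest angle, $1<x\le3$, and
\begin{equation}\label{eq:x}
|x-2|=\|x\|\in D.
\end{equation}

(a) and (e). The number of entries of $D$ equal to $1$ is $k-1$, which proves (a). Three odd angles can sum to $\pi$ only if each is $\frac\pi3$, so (e) follows.

(c) Here $A\neq0$, so $P_T$ also determines $\lambda$. Put $\tau=\tan\frac\gamma2$. By \eqref{eq:tan} and the addition formula for the tangent,
\begin{equation}\label{eq:param}
\tau\ge\sqrt\lambda,\qquad \tan\frac\beta2=\frac\lambda\tau,\qquad \cot\frac\alpha2=\frac{\tau+\lambda/\tau}{1-\lambda}.
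\end{equation}
As $\tau+\lambda/\tau$ is strictly increasing for $\tau\ge\sqrt\lambda$, both $\alpha$ and $\beta$ are strictly decreasing functions of $\gamma$ on $\mathcal C$. By \eqref{eq:x} there are at most four values of $\gamma$, hence at most four triangles. If two members of $\mathcal C$ share their odd angle, they coincide by monotonicity. If they share a non-odd angle, they share the other one by \eqref{eq:tan}, and again they coincide.

(d) Here $T$ is not equilateral, so $\gamma>\frac\pi3$ is the non-odd angle. Then $D=\{1,|x-2|\}$ gives $|x-2|$. The odd angles are $\{\frac\pi3,\frac\pi5\}$, or are $\{\frac\pi3,\frac\pi7\}$, or have sum at most $\frac{4\pi}9$. Accordingly,
\begin{equation}\label{eq:list}
x-2=\tfrac17,\qquad x-2=-\tfrac1{11},\qquad\text{or}\qquad x-2\le-\tfrac15 .
\end{equation}
So $|x-2|$ determines $x$, and hence $\gamma$. The larger odd angle is at least $(\pi-\gamma)/2$, which leaves finitely many choices for it, and hence for the triangle.

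The final assertions follow from Theorem~\ref{thm:inv}, since the triangles with an odd angle occupy countably many line segments in the two-dimensional simplex of angles.
\end{proof}

\begin{remark}
As noted in \cite[Remark 3.4]{II}, the set $\mathcal C$ in (d) can have more than one member. The angles $(\frac\pi3,\frac\pi{15},\frac{3\pi}5)$ and $(\frac\pi5,\frac\pi5,\frac{3\pi}5)$ both give $\cos t-\frac12$.
\end{remark}

\section{Special classes of triangles}\label{s:special}

We keep the notation of the preceding proof, and use primes for the data of a second triangle $T'$.

\begin{thm}[{\cite[Theorem 3.3]{II}}]\label{thm:iso}
Distinct isosceles triangles have distinct characteristic polynomials.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:main}, only $k=1$ and $k=2$ need attention. If $k=1$, then $\beta=\gamma$, so $\tan^2\frac\gamma2=\lambda$. If $k=2$, then $\alpha=\beta$, and $\gamma$ is known by part (d).
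\end{proof}

By \eqref{eq:list}, only one non-obtuse triangle has $k=2$, so Theorem~\ref{thm:main}(d) determines it among all triangles. Thus if two distinct triangles share a characteristic polynomial and one of them is non-obtuse, then $k=1$. Call them $T$ and $T'$, with $\gamma<\gamma'$. By \eqref{eq:param},
\begin{equation}\label{eq:nest}
\alpha'<\alpha\qquad\text{and}\qquad x'<x\le y<y'.
\end{equation}

\begin{thm}[{\cite[Theorem 3.5]{II}}]\label{thm:nonobtuse}
Distinct non-obtuse triangles have distinct characteristic polynomials.
\end{thm}

\begin{proof}
Otherwise \eqref{eq:nest} holds with $\gamma'\le\frac\pi2$. Since $\alpha'<\alpha$ are both odd, $\beta'+\gamma'\ge\frac{4\pi}5$. Hence $2\le x'\le\frac52$ and $y'\le\frac{10}3$. Every $z\in(x',y')$ therefore satisfies
\[
\|z\|=\min\{z-2,\,4-z\}>x'-2=\|x'\|.
\]
Taking $z=x$ and $z=y$ shows that $\|x'\|\notin D$, a contradiction.
\end{proof}

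\begin{cor}\label{cor:three}
In Theorem~\ref{thm:main}(c), the set $\mathcal C$ has at most three members.
\end{cor}

\begin{proof}
At most one member is non-obtuse. An obtuse member has $2-x\in D$, so there are at most two of these.
\end{proof}

We finish by comparing non-obtuse triangles with arbitrary ones. The division into two cases and the estimates in the first case follow \cite{II}.

\begin{prop}[{\cite[Proposition 3.8]{II}}]\label{prop:all}
Let $T$ be a right triangle, or an acute triangle none of whose angles is $\frac\pi3$, $\frac\pi5$ or $\frac\pi7$. Then no other triangle has characteristic polynomial $P_T$.
\end{prop}

\begin{proof}
Suppose that $T'\neq T$ has this polynomial. By Theorem~\ref{thm:nonobtuse}, $T'$ is obtuse. So $k=1$, and \eqref{eq:nest} holds with $x'<2\le x$.

Assume first that $\alpha\le\frac\pi9$. Then $\beta\ge\frac{7\pi}{18}$, so $2\le x\le y\le\frac{18}7$. Hence $A>0$, and both entries of $D$ are at most $y-2\le\frac47$. It follows that $x'\ge\frac{10}7$ and, since $y'>y$, that $y'>3$. Moreover, $A>0$ and $c(\gamma')<0$ give $\cos(\pi y'/2)=c(\beta')<0$, so in fact $y'>5$. Therefore
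\[
\frac{\alpha'}\pi=1-\frac1{x'}-\frac1{y'}>\frac1{10}.
\]
This is impossible, because $\alpha'$ is an odd angle smaller than $\frac\pi9$.

In the remaining case, $x=2$ and $\alpha=\frac\pi3$, $\frac\pi5$ or $\frac\pi7$. Then $y=6$, $\frac{10}3$ or $\frac{14}5$, and $D=\{0,0\}$, $\{0,\frac23\}$ or $\{0,\frac45\}$, respectively. Since $0<2-x'\in D$, the first option is excluded. In the other two, $x'=\frac43$ or $\frac65$, and $y'$ is an even integer. Write $\alpha'=\pi/m$ with $m$ odd. The angle sum of $T'$ becomes
\[
(m-4)(y'-4)=16\qquad\text{or}\qquad(m-6)(y'-6)=36,
\]
with positive factors. The first equation forces $m=5$, contrary to $\alpha'<\alpha=\frac\pi5$. The second forces $m-6\le9$, so $y'\ge10$. Applying \eqref{eq:tan} to $T'$ and to $T$ then gives the contradiction
\[
\lambda\le\tan\frac\pi{20}\,\tan\frac{5\pi}{12}<0.16\cdot3.75=0.6<\tan\frac{5\pi}{28}=\lambda.\qedhere
\]
\end{proof}

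\end{document}
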